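# Sharp radial estimates from the resolvent of a contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jian Wang's radial source and sink estimates in Besov spaces. Duhamel's formula turns $Pu=f$ near the radial set into an equation $(I-W)v=g$. Up to lower order terms, $W$ is a contraction at the threshold regularity and a strict contraction on one side of it. The Neumann series then bounds half of the dyadic blocks of $(I-W)^{-1}$, and the Cauchy–Schwarz inequality bounds the other half. We also show that the source theorem as originally printed is false, and we prove it under an a priori condition that is necessary for its conclusion. A proof of propagation of singularities in Besov spaces is included.

## 1. Introduction

Radial estimates in Sobolev spaces are due to Melrose [Me] and were developed by Vasy [V] and Dyatlov–Zworski [DZ1], [DZ2, §E.4]. They hold strictly above a threshold regularity at a source and strictly below it at a sink. Wang [W] treated the threshold itself, using the Besov spaces $B_{2,1}^s$ and $B_{2,\infty}^s$ and positive commutators. I know of no other proof in that generality. Guedes Bonthonneau and Lefeuvre [BL] used the propagator to prove Hölder–Zygmund source estimates for Anosov flows, strictly above the threshold.

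### 1.1. Results

Let $M$ be a Riemannian manifold with a smooth positive density. As in [W], pseudodifferential operators are polyhomogeneous. We take principal symbols to be homogeneous and regard $\operatorname{WF}$ and $\operatorname{ell}$ as subsets of $S^*M$. The operator $P\in\Psi^k(M)$, $k\in\mathbb R$, is properly supported. The cutoffs $A,B,B_1\in\Psi^0(M)$ are compactly supported. Put
$$p=\operatorname{Re}\sigma(P),\qquad \Sigma=\{p=0\}\subset S^*M,\qquad \varphi_t=\exp\big(t|\xi|^{1-k}H_p\big).$$
The flow $\varphi_t$ acts on both $T^*M\setminus0$ and $S^*M$.

A compact invariant set $\Lambda\subset\Sigma$ is a *radial sink* (upper sign) or *radial source* (lower sign) if, uniformly on a neighbourhood of $\Lambda$ in $\Sigma$,
$$\varphi_{\pm t}\to\Lambda\quad\text{and}\quad \frac{|\xi|\circ\varphi_{\pm t}}{|\xi|}\to\infty\qquad\text{as }t\to+\infty. \tag{1}$$
This follows from the standard definition in [DZ2, §E.4]. Compactness and uniformity are left implicit in [W], but are used in the proof of its Lemma 2.4.

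Such a set is *stable*: any given neighbourhood of $\Lambda$ contains the half-orbit $\{\varphi_{\pm t}\rho:t\ge0\}$ of every $\rho\in\Sigma$ close enough to $\Lambda$. For large $t$ this follows from (1), and for bounded $t$ from invariance and continuity.

The *threshold condition at $s_0\in\mathbb R$* is that $\operatorname{Im}\sigma(P)=0$ near $\Lambda$ and that, for some $T_0>0$,
$$\int_0^{T_0}\gamma\circ\varphi_t\,dt\le0\quad\text{on }\Sigma\text{ near }\Lambda,\qquad
\gamma:=|\xi|^{1-k}\Big(\sigma_{k-1}(\operatorname{Im}P)+\big(s_0+\tfrac{1-k}2\big)H_p\log|\xi|\Big). \tag{2}$$
This is the hypothesis of [W, Theorems 1 and 2], restricted to $\Sigma$.

We write $[v]_s=\inf_{\phi\in C_c^\infty}\|v-\phi\|_{B^s_{2,\infty}}$. Implied constants may depend on $s$ and $N$, but not on $u$. Each inequality includes the assertion that its left side is finite whenever its right side is.

**Theorem A.** *Let $\Lambda$ be a radial sink or source satisfying the threshold condition at $s_0$, and let $\Lambda\subset\operatorname{ell}(B_1)$. There are $\chi\in C_c^\infty(M)$ and $A\in\Psi^0$, with $\Lambda\subset\operatorname{ell}(A)$ and $\operatorname{WF}(A)\subset\operatorname{ell}(B_1)$, such that the following hold for all $N$ and all $u\in\mathcal D'(M)$.*

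*(a) At a sink, for a fixed $B\in\Psi^0$ with $\operatorname{WF}(B)\subset\operatorname{ell}(B_1)\setminus\Lambda$,*
$$\|Au\|_{B^{s_0}_{2,\infty}}\lesssim\|Bu\|_{B^{s_0}_{2,1}}+\|B_1Pu\|_{B^{s_0-k+1}_{2,1}}+\|\chi u\|_{H^{-N}}.$$

*(b) At a source,*
$$\|Au\|_{B^{s_0}_{2,\infty}}\lesssim[Au]_{s_0}+\|B_1Pu\|_{B^{s_0-k+1}_{2,1}}+\|\chi u\|_{H^{-N}}.$$
*If $[Au]_{s_0}=0$, then also, for every $s>s_0$,*
$$\|Au\|_{H^s}\lesssim\|B_1Pu\|_{H^{s-k+1}}+\|\chi u\|_{H^{-N}}.$$

**Theorem B.** *Let $\operatorname{Im}\sigma(P)\le0$ on $\operatorname{WF}(B_1)$. Suppose that for each $\rho\in\operatorname{WF}(A)$ there is $T\ge0$ with $\varphi_{-T}\rho\in\operatorname{ell}(B)$ and $\varphi_{-t}\rho\in\operatorname{ell}(B_1)$ for $0\le t\le T$. Then there is $\chi\in C_c^\infty(M)$ such that for all $s,N\in\mathbb R$, $1\le r\le\infty$ and $u\in\mathcal D'(M)$,*
$$\|Au\|_{B^s_{2,r}}\lesssim\|Bu\|_{B^s_{2,r}}+\|B_1Pu\|_{B^{s-k+1}_{2,r}}+\|\chi u\|_{H^{-N}}.$$

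### 1.2. Relation to Wang's statements, and a correction

Theorems A(a) and B contain Theorems 2 and 3 of [W]. The shift $1-k$ in the index for $B_1Pu$ is omitted once in each of [W, Theorems 1 and 2]. It appears elsewhere in those statements and in their proofs, and we have restored it.

Since $B^s_{2,1}\subset H^s\subset B^s_{2,\infty}$, Theorem A(b) gives
$$\|Au\|_{B^s_{2,\infty}}\lesssim\|B_1Pu\|_{B^{s-k+1}_{2,1}}+\|\chi u\|_{H^{-N}}\qquad\text{for all }s\ge s_0,\text{ provided }[Au]_{s_0}=0. \tag{3}$$
Theorem 1 of [W] asserts this conclusion for $s>s_0$, with the a priori assumption $B_1u\in B^{s_0}_{2,\infty}$ in place of $[Au]_{s_0}=0$. **In that form it is false.**

*Counterexample.* On $\mathbb R$ take $Pu=D_x(xu)$. Then $p=x\xi$, $\operatorname{Im}P=-\frac12$ and $\varphi_t(x,\xi)=(e^tx,e^{-t}\xi)$, so $\Lambda=\{x=0\}$ is a radial source. For $s_0=-\frac12$ we have $\gamma=0$. The integrand in [W], written with $\langle\xi\rangle$ instead of $|\xi|$, equals $-\frac12\langle\xi\rangle^{-2}\le0$.

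Now $\delta_0\in B^{-1/2}_{2,\infty}$ and $P\delta_0=0$. But if $A$ is elliptic on $\Lambda=\operatorname{WF}(\delta_0)$, then $A\delta_0\notin B^s_{2,\infty}$ for every $s>-\frac12$.

The proviso in (3) is the weakest possible repair, because the conclusion $Au\in B^s_{2,\infty}$ with $s>s_0$ itself implies $[Au]_{s_0}=0$. By ellipticity, the proviso holds whenever $B_1u$ lies in the closure of $C_c^\infty$ in $B^{s_0}_{2,\infty}$. It is the analogue of the vanishing condition at infinity of Agmon–Hörmander [AH].

### 1.3. What is new

The proof in [W] constructs escape functions and applies Gårding's inequality uniformly to a family of commutants. It removes the resulting error by propagation of singularities and interpolation, and then regularizes with a second family of operators. This is done separately for sources and sinks.

Our proof of Theorem A uses no escape function, no family of commutants, no conjugation by regularizers, and no previously known radial estimate. It uses Egorov's theorem at one fixed time. The integral in (2) appears directly in the resulting symbol, and the source bound is the adjoint of the sink bound. The endpoint difficulty is reduced to Lemma 1, whose proof is a few lines of Hilbert space theory.

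Besides correcting the source theorem, the argument allows every real order $k$ and needs the dynamical hypotheses only on $\Sigma$.

Two ideas are borrowed. Using the propagator away from the threshold is known; see [BL] and the discussion there. Combining a one-sided bound with positivity to control all blocks of a resolvent comes from Mourre theory [Mo], [JP]. See also [R] for dissipative operators and [AB] for limiting absorption for contractions. No result of these papers is used.

## 2. Standard tools

**Reduction to a closed manifold.** Choose $\chi\in C_c^\infty(M)$ equal to $1$ near both projections of the supports of the kernels of $B_1P$ and of the given cutoffs. Embed a neighbourhood of $\operatorname{supp}\chi$ in a closed manifold, and replace $P,u$ by $\chi P\chi,\chi u$. This leaves $B_1Pu$ unchanged and, by stability, preserves the hypotheses.

The operators $A,B$ constructed for Theorem A have wavefront sets in $\operatorname{ell}(B_1)$. They therefore differ by smoothing operators from $\chi A\chi$ and $\chi B\chi$, which act on the original manifold. So from now on $M$ is closed and $\chi=1$.

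**Norms.** Let $F=(1+d^*d)^{1/2}$, so that $F^m\in\Psi^m$ has symbol $|\xi|^m$. Write $\|\cdot\|$ for the $L^2$ norm and put
$$\|v\|_m=\|F^mv\|,\qquad \Delta_j=\mathbf 1_{[2^j,2^{j+1})}(F)\quad(j\ge0),\qquad\Pi_n=\sum_{j<n}\Delta_j.$$
The usual Besov norm $\|v\|_{B^s_{2,r}}$ is, up to equivalence, the $\ell^r$ norm of $(2^{js}\|\Delta_jv\|)_j$. With this norm, $[v]_s=\limsup_j2^{js}\|\Delta_jv\|$. For any operator $G$ bounded on $H^m$,
$$\|\Delta_iG\Delta_j\|\le2^{|m|}\,2^{m(j-i)}\|G\|_{H^m\to H^m}. \tag{4}$$

Say that $G$ has *order zero* if it is bounded on every $H^m$. By (4), such an operator is bounded on every $B^s_{2,r}$. In particular $\Psi^m$ maps $B^s_{2,r}$ to $B^{s-m}_{2,r}$.

We use the symbol calculus and four textbook facts; see [H, §§18.1, 23.1] and [T, Chapter 7].

* **Ellipticity.** If $S\in\Psi^m$, $S'\in\Psi^{m'}$ and $\operatorname{WF}(S)\subset\operatorname{ell}(S')$, then $S-GS'$ is smoothing for some $G\in\Psi^{m-m'}$.

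* **Sharp Gårding inequality.** If $S\in\Psi^m$ and $\sigma(S)\ge0$, then $\operatorname{Re}\langle Sv,v\rangle\ge-C\|v\|^2_{(m-1)/2}$. Applied to $c^2-S^*S$, this gives
$$\|Sv\|^2\le c^2\|v\|^2+C\|v\|_{-1/2}^2\qquad\text{if }S\in\Psi^0,\ |\sigma(S)|\le c. \tag{5}$$

* **Evolution.** If $L\in\Psi^1$ and $\operatorname{Im}\sigma(L)\le0$, then $e^{-itL}$, $t\ge0$, is a strongly continuous semigroup on every $H^m$. It extends to a group if $\sigma(L)$ is real, and is unitary on $L^2$ if $L=L^*$. Duhamel's formula reads
$$w=e^{-iTL}w+i\int_0^Te^{-itL}Lw\,dt,\qquad w\in\mathcal D'(M). \tag{6}$$

* **Egorov's theorem.** Let $L\in\Psi^1$ have real principal symbol $\ell$, and let $\Phi_t=\exp(tH_\ell)$. For $S\in\Psi^m$, the operators $S(t)=e^{it\operatorname{Re}L}Se^{-itL}$ form a smooth family in $\Psi^m$, with
$$\operatorname{WF}(S(t))\subset\Phi_{-t}\operatorname{WF}(S),\qquad
\sigma(S(t))=(\sigma(S)\circ\Phi_t)\exp\int_0^t\sigma_0(\operatorname{Im}L)\circ\Phi_\tau\,d\tau. \tag{7}$$

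Egorov's theorem is often stated for $L=L^*$, and the same proof gives (7). Indeed, $S'(t)=i[\operatorname{Re}L,S(t)]+S(t)\operatorname{Im}L$. This is solved order by order using the transport operator $\partial_t-H_\ell-\sigma_0(\operatorname{Im}L)$, with all terms supported in $\Phi_{-t}\operatorname{WF}(S)$. By Duhamel's principle, the asymptotic sum differs from $S(t)$ by a smoothing operator.

## 3. The resolvent of a contraction

This section uses no microlocal analysis.

**Lemma 1.** *Suppose that, for some $\theta<1$ and $C_0\ge 0$,*
$$\|Wv\|_{-1/2}\le\theta\|v\|_{-1/2},\qquad\|Wv\|^2\le\|v\|^2+C_0\|v\|^2_{-1/2}.$$
*Then the inverse $R$ of $I-W$ on $H^{-1/2}$ satisfies $\sup_{i,j}\|\Delta_iR\Delta_j\|<\infty$.*

*Proof.* Give $L^2$ the equivalent Hilbert norm
$$\|v\|_*^2=\|v\|^2+\frac{C_0}{1-\theta^2}\|v\|^2_{-1/2}.$$
Then $\|Wv\|_*\le\|v\|_*$, and the $\Delta_j$ are still orthogonal projections. For $0<\lambda<1$ let $R_\lambda=(I-\lambda W)^{-1}$. Its norm on $H^{-1/2}$ is at most $(1-\theta)^{-1}$. So (4) gives a constant $c$, independent of $\lambda$, with
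$$\|\Delta_iR_\lambda\Delta_j\|_*\le c\qquad\text{for }i\le j.$$

The Hermitian form $h(f,g)=\langle R_\lambda f,g\rangle_*+\langle f,R_\lambda g\rangle_*$ is nonnegative on $L^2$. Indeed, with $v=R_\lambda f$, we have $h(f,f)=2\operatorname{Re}\langle v,v-\lambda Wv\rangle_*\ge0$.

Let $i>j$, and let $f=\Delta_jf$ and $g=\Delta_ig$ satisfy $\|f\|_*=\|g\|_*=1$. By the Cauchy–Schwarz inequality for $h$,
$$|\langle R_\lambda f,g\rangle_*|\le h(f,f)^{1/2}h(g,g)^{1/2}+|\langle f,R_\lambda g\rangle_*|\le2c+c.$$
Thus every block of $R_\lambda$ has norm at most $3c$. Finally, $R_\lambda\to R$ in operator norm on $H^{-1/2}$ as $\lambda\to1$. ∎

We apply the lemma to operators with the following property:
$$\|Wv\|_m^2\le4^m\|v\|_m^2+C_m\|v\|^2_{m-1/2}\qquad\text{for every }m\le0. \tag{8}$$

**Proposition 2.** *Let $W$ have order zero, let $v\in\mathcal D'(M)$, and put $g=(I-W)v$.*

*(a) If $W$ satisfies (8), then $\|v\|_{B^0_{2,\infty}}\lesssim\|g\|_{B^0_{2,1}}+\|v\|_{-N}$.*

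*(b) If $W^*$ satisfies (8), then $\|v\|_{B^0_{2,\infty}}\lesssim[v]_0+\|g\|_{B^0_{2,1}}+\|v\|_{-N}$. If moreover $[v]_0=0$ and $s>0$, then $\|v\|_s\lesssim\|g\|_s+\|v\|_{-N}$.*

*Proof.* We may assume $N\ge1$ and $v\in H^{-N}$. Replace $W$ by $(I-\Pi_J)W(I-\Pi_J)$. This changes $W$ by a smoothing operator, so it changes $g$ by $O(\|v\|_{-N})$ in every norm under consideration.

The operator that satisfied (8) still does. Its squared norm on $H^m$, $m\le 0$, is now at most $4^m+C_m2^{-J}$. Fix $J$ so that this is less than $1$ for $m=-\frac12$, for $m=-N$ and, in (b), for $m=-s$.

(a) The Neumann series in $H^{-N}$ gives $v=\sum_nW^ng$. For $g\in B^0_{2,1}\subset H^{-1/2}$ this sum is $Rg$. By Lemma 1,
$$\|\Delta_iv\|\le\sum_j\|\Delta_iR\Delta_j\|\,\|\Delta_jg\|\lesssim\|g\|_{B^0_{2,1}}.$$

(b) The inverse of $I-W$ on $H^{1/2}$ is the adjoint of the inverse of $I-W^*$ on $H^{-1/2}$. By Lemma 1 its blocks are uniformly bounded. As in (a), we obtain $\|\phi\|_{B^0_{2,\infty}}\lesssim\|(I-W)\phi\|_{B^0_{2,1}}$ for smooth $\phi$. Take $\phi=\Pi_nv$, for which
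$$(I-W)\Pi_nv=\Pi_ng+[\Pi_n,W]v.$$
The block $\Delta_i[\Pi_n,W]\Delta_j$ vanishes unless $i<n\le j$ or $j<n\le i$. In those cases it equals $\pm\Delta_iW\Delta_j$, which is $O(2^{-|i-j|})$ by (4). Hence, uniformly in $n$,
$$\|\Pi_nv\|_{B^0_{2,\infty}}\lesssim\|g\|_{B^0_{2,1}}+\sum_j2^{-|j-n|}\|\Delta_jv\|.$$
Letting $n\to\infty$ gives
$$\|v\|_{B^0_{2,\infty}}\lesssim\|(I-W)v\|_{B^0_{2,1}}+[v]_0. \tag{9}$$

Now suppose $[v]_0=0$ and $g\in H^s$. Since $\|W\|_{H^s\to H^s}<1$, the sum $v'=\sum_nW^ng$ satisfies $\|v'\|_s\lesssim\|g\|_s$. We have $(I-W)(v-v')=0$ and $[v-v']_0=0$. Applying (9) to $v-v'$ gives $v=v'$. ∎

## 4. Proof of Theorem A

Upper signs refer to a sink and lower signs to a source.

**Step 1. A first order operator.** Choose an open neighbourhood $V$ of $\Lambda$ such that $\overline V\subset\operatorname{ell}(B_1)$, the symbol $\sigma(P)$ is real near $\overline V$, and (2) holds on $V\cap\Sigma$. Take $\Theta\in\Psi^0$ with real principal symbol, equal to $I$ microlocally on $V$, and with $\operatorname{WF}(\Theta)\subset\operatorname{ell}(B_1)\cap\{\operatorname{Im}\sigma(P)=0\}$. Put
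$$L=\Theta F^{s_0+1-k}PF^{-s_0}\in\Psi^1,\qquad w=F^{s_0}u.$$
By ellipticity, for all $m$ and $r$,
$$\|Lw\|_{B^m_{2,r}}\lesssim\|B_1Pu\|_{B^{m+s_0-k+1}_{2,r}}+\|u\|_{-N}. \tag{10}$$

The symbol $\ell=\sigma(L)$ is real everywhere, and on $V$ we have
$$\ell=|\xi|^{1-k}p,\qquad\sigma_0(\operatorname{Im}L)=\gamma.$$
To check the second identity, let $\kappa=\frac{1-k}2$, $\alpha=s_0+\kappa$ and $P_1=F^\kappa PF^\kappa$. Microlocally on $V$,
$$L=P_1+[F^\alpha,P_1]F^{-\alpha}.$$
Here $\operatorname{Im}P_1=F^\kappa(\operatorname{Im}P)F^\kappa$, and the last term has symbol $i\alpha H_\ell\log|\xi|=i\alpha|\xi|^{1-k}H_p\log|\xi|$.

The flow $\Phi_t=\exp(tH_\ell)$ agrees with $\varphi_t$ along trajectories in $V\cap\Sigma$.

**Step 2. A fixed time.** For a positive multiple $T$ of $T_0$, define functions on $S^*M$ by
$$\mu=\frac{|\xi|\circ\Phi_T}{|\xi|},\qquad\Gamma=\int_0^T\sigma_0(\operatorname{Im}L)\circ\Phi_t\,dt.$$
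At a sink let $K=\Lambda$. At a source let $K$ be a small compact neighbourhood of $\Lambda$ in $\Sigma$. By invariance and stability respectively, $\varphi_{-t}K\subset V$ for all $t\ge0$. Put $K'=\varphi_{-T}K$. By (1) we can fix $T$ so large that:

* $\mu^{\pm1}>2$ on $K'$;
* at a source, $K'$ lies in the interior of $K$ relative to $\Sigma$.

Adding (2) over consecutive intervals of length $T_0$ shows that $\Gamma\le0$ on $\Sigma$ near $K'$.

Off $\Sigma$ the function $\Gamma$ may be positive, and we correct for this as follows. Near $K'$ we have $\mu\ne1$, hence $d\ell\ne0$, so $\Sigma$ is a smooth hypersurface there. Extend $\Gamma|_\Sigma$ to a smooth function $\Gamma'\le0$ near $K'$ by composing with a retraction onto $\Sigma$. Then $(e^{\Gamma'-\Gamma}-1)/\ell$ is smooth and homogeneous of degree $-1$. Take $E\in\Psi^{-1}$ with this symbol near $K'$, and put $Z=I+EL$. Then
$$|\sigma(Z)|e^\Gamma=e^{\Gamma'}\le1\qquad\text{near }K'.$$
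(If $k=1$ and (2) holds in a full neighbourhood of $\Lambda$, one can simply take $E=0$.)

Choose $A_0\in\Psi^0$ with $0\le\sigma(A_0)\le1$, equal to $I$ microlocally near $K$. Let $\Omega=\Phi_{-T}\operatorname{WF}(A_0)$. Taking $\operatorname{WF}(A_0)$ close enough to $K$, we have
$$\Omega\subset V,\qquad\mu^{\pm1}\ge2\ \text{ and }\ |\sigma(Z)|e^\Gamma\le1\ \text{ on }\Omega, \tag{11}$$
and, at a source, $\Omega\cap\Sigma\subset K$.

**Step 3. The contraction.** Define operators of order zero by
$$W=A_0e^{-iTL}Z,\qquad U=e^{-iT\operatorname{Re}L}.$$
The operator $U$ is unitary. By (7) applied to $F^mA_0$, we have $F^mWF^{-m}=US_m$, where
$$S_m\in\Psi^0,\qquad\operatorname{WF}(S_m)\subset\Omega,\qquad\sigma(S_m)=(\sigma(A_0)\circ\Phi_T)\,\mu^me^\Gamma\sigma(Z).$$
By (11), $|\sigma(S_{\pm m})|\le2^m$ for $m\le0$.

At a sink, (5) therefore shows that $W$ satisfies (8). At a source, $F^mW^*F^{-m}=S_{-m}^*U^*$, and $U^*$ is unitary on $L^2$ and bounded on $H^{-1/2}$. So (5) shows that $W^*$ satisfies (8).

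**Step 4. The equation.** Put $A=F^{-s_0}A_0F^{s_0}$ and $v=A_0w=F^{s_0}Au$. Apply $A_0$ to (6), and substitute $w=Zw-ELw$ in the first term on the right. This gives $v=Ww+GLw$, where
$$G=iA_0\int_0^Te^{-itL}dt-A_0e^{-iTL}E$$
has order zero. Therefore
$$(I-W)v=GLw+US_0(I-A_0)w. \tag{12}$$
The term $GLw$ is bounded by (10). The wavefront set $\Omega'$ of $S_0(I-A_0)$ is a compact subset of $\Omega\setminus K$.

At a sink, $\Omega'\subset V\setminus\Lambda$. Choose $B$ elliptic on $\Omega'$ with $\operatorname{WF}(B)\subset V\setminus\Lambda$. By ellipticity, the $B^0_{2,1}$ norm of the last term in (12) is $\lesssim\|Bu\|_{B^{s_0}_{2,1}}+\|u\|_{-N}$. Proposition 2(a) now gives Theorem A(a).

At a source, $\Omega'\subset V\setminus\Sigma$, where $L$ is elliptic. So the last term in (12) is also bounded in $B^m_{2,r}$ by the right side of (10). Use Proposition 2(b), first with $(m,r)=(0,1)$ and then with $(m,r)=(s-s_0,2)$. This gives both estimates in Theorem A(b).

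In both cases we apply Proposition 2 with $N+s_0$ in place of $N$, so that its remainder is $\|v\|_{-N-s_0}\lesssim\|u\|_{-N}$. ∎

## 5. Proof of Theorem B

By a microlocal partition of unity, we may assume that $\operatorname{WF}(A)$ lies in a small neighbourhood of one point $\rho$ satisfying the control condition. If $\rho\notin\Sigma$, then $B_1P$ is elliptic at $\rho$, and the estimate follows from ellipticity.

Let $\rho\in\Sigma$. Take $\Theta\in\Psi^0$ with $\sigma(\Theta)\ge0$ and $\operatorname{WF}(\Theta)\subset\operatorname{ell}(B_1)$, equal to $I$ microlocally near $\{\varphi_{-t}\rho:0\le t\le T\}$. Put $L=\Theta F^{1-k}P$. Then $Q=-\operatorname{Im}L\in\Psi^1$ has nonnegative principal symbol. The Hamiltonian flow $\Phi_t$ of $\operatorname{Re}\sigma(L)$ agrees with $\varphi_t$ on this segment, so we may assume $\Phi_{-T}\operatorname{WF}(A)\subset\operatorname{ell}(B)$.

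Choose $X\in\Psi^0$ with $\operatorname{WF}(X)\subset\operatorname{ell}(B)$, equal to $I$ microlocally on an open set $O\supset\Phi_{-T}\operatorname{WF}(A)$. By (6),
$$Au=Ae^{-iTL}Xu+iA\int_0^Te^{-itL}Lu\,dt+Ae^{-iTL}(I-X)u.$$
Operators of order zero are bounded on $B^s_{2,r}$, so ellipticity gives the required bounds for the first two terms. It remains to show that $Ae^{-iTL}(I-X)$ is smoothing. If $\sigma(L)$ is real, this follows from (7). In general we use the classical energy argument.

Let $U_t=e^{-it\operatorname{Re}L}$. For $f\in C^\infty$ put $y(t)=U_t^*e^{-itL}(I-X)f$. Then $y'=-Q_ty$, where $Q_t=U_t^*QU_t$. By (7) for $\operatorname{Re}L$, the $Q_t$ form a smooth family of symmetric operators in $\Psi^1$ with nonnegative principal symbols. Fix $N$. We claim that for every $m$,
$$\sup_{0\le t\le T}\|Yy(t)\|\lesssim\|f\|_{-N}\qquad\text{whenever }Y\in\Psi^m,\ \operatorname{WF}(Y)\subset O. \tag{13}$$

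This is clear for $m\le-N$. Assume it for $m-\frac12$. By ellipticity it suffices to treat $Y$ with real principal symbol. Then $Y^*[Y,Q_t]$ has imaginary principal symbol, so its real part lies in $\Psi^{2m-1}$. Take $Y_1\in\Psi^{m-1/2}$ elliptic on $\operatorname{WF}(Y)$ with $\operatorname{WF}(Y_1)\subset O$. Gårding's inequality and ellipticity give
$$\tfrac12\partial_t\|Yy\|^2=-\langle Q_tYy,Yy\rangle-\operatorname{Re}\langle Y^*[Y,Q_t]y,y\rangle\le C\big(\|Yy\|^2+\|Y_1y\|^2+\|y\|_{-N}^2\big).$$
Since $Y(I-X)$ is smoothing, $\|Yy(0)\|\lesssim\|f\|_{-N}$. Grönwall's inequality and the induction hypothesis prove (13).

Finally, $Ae^{-iTL}(I-X)f=U_T(U_T^*AU_T)y(T)$, and $\operatorname{WF}(U_T^*AU_T)\subset O$ by (7). By (13) and density, $Ae^{-iTL}(I-X)$ maps $H^{-N}$ to $H^m$ for all $N$ and $m$. ∎
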